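\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[in]{fullpage}
\usepackage{amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\setlist[enumerate,1]{label=\textit{(\alph*)},noitemsep}

\newcommand\KK{{\mathbb K}}
\newcommand\FF{{\mathbb F}}
\newcommand\cA{{\mathcal A}}
\newcommand\hA{{\widehat{\mathcal A}}}
\newcommand\cC{{\mathcal C}}
\newcommand\cN{{\mathcal N}}
\newcommand\cT{{\mathcal T}}
\newcommand\term{{\mathbf 1}}
\newcommand\unit{{\mathbb I}}
\newcommand\auf{\twoheadrightarrow}
\newcommand\sO{{\mathrm s}}
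\newcommand\hdelta{{\widehat\delta}}
\newcommand\rel[1]{\langle#1\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tp{tp}
\DeclareMathOperator\supp{supp}

\title{Semisimplicity and the subobject decomposition in enveloping tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be a subobject finite regular category with a degree function $\delta$. The generators of Knop's tensor category $\cT(\cA,\delta)$ split canonically into summands $[x]^*$. We determine all pairs $(\cA,\delta)$ for which these summands split further into simple objects, and we give the decomposition. In particular, if $\cT(\cA,\delta)$ is abelian then it is semisimple, $\cA$ is a Mal'tsev category, and $\delta$ extends to the exact completion of $\cA$. The main step is to prove that $\cA$ is Mal'tsev as soon as all of its relations are von Neumann regular.
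\end{abstract}

\maketitle

\section{Introduction}

In \cite{TERC}, Knop built a pseudo-abelian tensor category $\cT=\cT(\cA,\delta)$ out of the relations in a regular category $\cA$ and a degree function $\delta$. Deligne's category $\operatorname{Rep}S_t$ from \cite{Deligne} arises when $\cA$ is opposite to the category of finite sets. For subobject finite $\cA$, the main theorem of \cite{SOD} splits the generators of $\cT$ as
\begin{equation}\label{eq:SOD}
  [x]\cong\bigoplus_{u\subseteq x}[u]^*
\end{equation}
and describes $\cT$ in terms of the summands. No further hypothesis is needed for this, but the objects $[x]^*$ are usually far from indecomposable.

More is known if $\cA$ is exact and Mal'tsev, $\delta$ is non-singular, and the base field has characteristic zero. Then $\cT$ is semisimple \cite[Thms.~6.1, 8.3]{TERC}, and the subquotient decomposition of \cite{MD} leads from \eqref{eq:SOD} to the simple objects. The introduction of \cite{TERC} leaves open whether exactness and the Mal'tsev property are really needed for semisimplicity. Snowden \cite{Cantor,Snowden} has since shown that semisimplicity fails for finite sets and for certain categories of $G$-sets. To our knowledge there has been no general converse. The recent account \cite[\S2.3]{FM}, for instance, gives non-singularity as a necessary condition which is sufficient if $\cA$ is exact and Mal'tsev.

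In this paper we find the precise conditions under which \eqref{eq:SOD} can be refined to a decomposition into simple objects. The Mal'tsev property turns out to be necessary. Exactness is not necessary, but it cannot simply be dropped either. It has to be replaced by a numerical condition.

To state this condition, call an equivalence relation $\theta$ on $x$ \emph{tight} if $x$ is the only subobject of $x$ whose $\theta$-saturation is $x$. Let $\delta(\theta)$ be the degree of a projection $\theta\auf x$. With the numbers $\omega_e$ recalled in \eqref{eq:omega} below, consider the following properties.
\begin{itemize}[noitemsep]
\item[\bf S1] $\cA$ is Mal'tsev.
\item[\bf S2] $\delta$ is non-singular, i.e., $\omega_e\ne0$ for every surjective morphism $e$.
\item[\bf S3] $\delta(\theta)\ne0$ for every tight equivalence relation $\theta$.
\end{itemize}
For exact $\cA$, the third follows from the second. In general, we denote the exact completion of $\cA$ by $\hA$.

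\begin{theorem}\label{thm:main}
Let $\cA$ be a subobject finite regular category, let $\delta$ be a degree function with values in a field $\KK$, and put $\cT=\cT(\cA,\delta)$. Exclude the trivial case in which all objects of $\cA$ are subobjects of the terminal object. Then the following are equivalent:
\begin{enumerate}
\item\label{it:ss} $\cT$ is semisimple, i.e., it is abelian and every $[x]^*$ is a direct sum of simple objects.
\item\label{it:ab} $\cT$ is abelian.
\item\label{it:ker} Every morphism of $\cT$ has a kernel.
\item\label{it:nil} {\bf S2} holds and every nilpotent endomorphism in $\cT$ has trace zero.
\item\label{it:S} {\bf S1}, {\bf S2} and {\bf S3} hold and $\operatorname{char}\KK=0$.
\end{enumerate}
Moreover, assume {\bf S1}, {\bf S2} and {\bf S3}, with $\KK$ of any characteristic. Then $\delta$ extends uniquely to a degree function $\hdelta$ on $\hA$, and $\cT\to\cT(\hA,\hdelta)$ is an equivalence. Every object $z$ of $\hA$ determines a canonical object $[z]^0$ such that
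\begin{equation}\label{eq:refined}
  \bigoplus_{\theta}\,[x/\theta]^0\overset\sim\longrightarrow[x]^*
\end{equation}
for all $x$ in $\cA$, where $\theta$ runs through all equivalence relations on $x$, and
\begin{equation}\label{eq:Hom0}
  \End([z]^0)=\KK[\Aut z],\qquad\Hom([z]^0,[z']^0)=0\quad\text{for }z\not\cong z'.
\end{equation}
\end{theorem}

Thus every semisimple category of the form $\cT(\cA,\delta)$ is equivalent to one coming from an exact Mal'tsev category. If $\cA$ is not Mal'tsev, then no choice of $\KK$ and $\delta$ makes $\cT$ abelian.

The necessity of {\bf S1} rests on a statement in which $\delta$ does not occur. A morphism $f$ of any category is called \emph{split} (or von Neumann regular) if $fgf=f$ for some $g$.

\begin{theorem}\label{thm:Maltsev}
A subobject finite regular category is Mal'tsev if and only if for every relation $r$ there is a relation $s$ with $r\circ s\circ r=r$.
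\end{theorem}

In a Mal'tsev category one takes for $s$ the adjoint $r^\vee$. The point of the theorem is that nothing is gained by allowing other $s$. This is not true for one relation at a time: an order relation is split, but $r\circ r^\vee\circ r=r$ fails unless the order is trivial.

\begin{remark}
We indicate what is taken from elsewhere. For exact $\cA$ and $\KK$ of characteristic zero, the implication \ref{it:S}$\Rightarrow$\ref{it:ss} is due to Knop \cite{TERC}, whose proof follows \cite{Deligne}. Under the same assumptions, with $\KK$ algebraically closed, \eqref{eq:refined} and \eqref{eq:Hom0} are in \cite{MD}. Section~\ref{sec:dec} adapts those arguments so that they no longer use semisimplicity. The equivalence of \ref{it:ss} and \ref{it:nil} is a standard consequence of the trace criterion in \cite{TERC}; see also \cite{AK,HS}. What is new is Theorem~\ref{thm:Maltsev}, the necessity of {\bf S1}, the condition {\bf S3} together with the reduction to $\hA$, and the implication \ref{it:ker}$\Rightarrow$\ref{it:ss}. Further sources of ideas are named where they are used.

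Knop's question was phrased for the quotient $\cT/\cN$ by the tensor radical. Since $\cN=0$ for non-singular $\delta$, Theorem~\ref{thm:main} answers it in that case. We make no claim about $\cT/\cN$ for singular $\delta$, where the answer is different (Examples~\ref{ex}\,(3)).
\end{remark}

\section{The category $\cT(\cA,\delta)$}

We use the conventions of \cite{TERC,SOD}. So $\cA$ is \emph{regular} if the category $\cA^\varnothing$, obtained by adjoining a new strictly initial object $\varnothing$, has finite limits and images, and images are stable under pull-back. Monomorphisms are called injective and extremal epimorphisms surjective. The terminal object is $\term$, and $\supp x$ is the image of $x\to\term$. Throughout, $\cA$ is \emph{subobject finite}: the set $\sO(x)$ of subobjects of $x$, among which $\varnothing$ is not counted, is finite. Then all $\Hom$-sets are finite as well. As is customary, we describe finite limits and images by means of elements.

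A relation $r\subseteq x\times y$ is \emph{difunctional} if $r\circ r^\vee\circ r=r$. The category $\cA$ is \emph{Mal'tsev} if all reflexive relations are equivalence relations. This is the same as all relations being difunctional, and also the same as all reflexive relations being difunctional \cite{CKP}. It is \emph{exact} if every equivalence relation is a kernel pair.

A \emph{degree function} assigns to each surjective morphism $e$ a scalar $\delta(e)\in\KK$. It is $1$ on identities ({\bf D1}), invariant under pull-back ({\bf D2}), and multiplicative ({\bf D3}). The category $\cT$ is the pseudo-abelian closure of the category with objects $[x]$ in which $\Hom([x],[y])$ has the basis $\rel r$, $r\in\sO(x\times y)$. For a chain of relations $r_1,\dots,r_n$ with iterated fiber product $w$ one has
\begin{equation}\label{eq:prod}
  \rel{r_n}\cdots\rel{r_1}=\delta(w\auf r)\,\rel r,\qquad r=r_n\circ\dots\circ r_1,
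\end{equation}
which is read as $0$ if $w=\varnothing$. With $[x]\otimes[y]=[x\times y]$ and unit object $\unit=[\term]$, the category $\cT$ is rigid and symmetric. The graph of $f:x\to y$ and its adjoint give morphisms $[f]:[x]\to[y]$ and $[f]^\vee:[y]\to[x]$. For surjective $e$ one has $[e][e]^\vee=\delta(e)\id$.

Next we recall what we need from \cite[\S4]{SOD}. A subobject $i:u\to x$ gives an idempotent $p_u=[i][i]^\vee$, and $p_up_v=p_{u\cap v}$. Let $\mu$ be the M\"obius function of $\sO(x)$. The elements $p_v^*=\sum_{u\subseteq v}\mu(u,v)p_u$ are non-zero orthogonal idempotents with $p_v=\sum_{u\subseteq v}p_u^*$. Putting $[x]^*=p_x^*[x]$ one obtains \eqref{eq:SOD}. For $e:x\auf y$,
\begin{equation}\label{eq:omega}
  [e]\,p_x^*\,[e]^\vee=\omega_e\,p_y^*,\qquad\text{where}\quad
  \omega_e=\sum_{u\subseteq x,\ e(u)=y}\mu(u,x)\,\delta(u\auf y).
\end{equation}
It follows that $\omega_e$ is multiplicative in $e$. So {\bf S2} holds if and only if $\omega_x:=\omega_{x\auf\supp x}$ is non-zero for all $x$.

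The space $\Hom(\unit,[x])$ has the basis $\rel u$, $u\in\sO(x)$, and $p_v\rel u=\rel{u\cap v}$. Hence $\Hom(\unit,[x]^*)$ and, by adjunction, $\Hom([x]^*,\unit)$ are one-dimensional. If $t$ is the morphism $x\to\term$, they are spanned by $\eta_x=p_x^*[t]^\vee$ and $\varepsilon_x=[t]p_x^*$. By \eqref{eq:omega},
\begin{equation}\label{eq:epseta}
  \varepsilon_x\eta_x=\omega_x\,p^*_{\supp x}\in\End(\unit).
\end{equation}

The categorical trace $\tr$ has values in $\End(\unit)$. Let $\lambda$ be the linear form on $\End(\unit)$ with $\lambda(p_u^*)=1$ for all $u\subseteq\term$, and put $\Tr=\lambda\circ\tr$. The following is Knop's criterion \cite[Thm.~8.3]{TERC} in the form in which we use it.

\begin{lemma}\label{lem:trace}
{\bf S2} holds if and only if the pairing $(g,f)\mapsto\Tr(gf)$ between $\Hom(Y,X)$ and $\Hom(X,Y)$ is perfect for all objects $X,Y$ of $\cT$.
\end{lemma}

\begin{proof}
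By rigidity this is the pairing $(g,f)\mapsto\lambda(gf)$ between $\Hom(Z,\unit)$ and $\Hom(\unit,Z)$ for $Z=X^\vee\otimes Y$. The latter is perfect for $Z_1\oplus Z_2$ if and only if it is so for $Z_1$ and $Z_2$. By \eqref{eq:SOD} it suffices to consider $Z=[x]^*$, and then \eqref{eq:epseta} applies.
\end{proof}

Finally, recall that for a pseudo-abelian $\KK$-linear category with finite dimensional morphism spaces the following are equivalent: it is semisimple; all endomorphism algebras are semisimple; all morphisms are split.

\section{A characterization of Mal'tsev categories}

In this section we prove Theorem~\ref{thm:Maltsev}. Starting from a counterexample we construct a set $M$ with some additional structure. Then we show that $M$ can be neither infinite nor finite.

For a relation $\rho\subseteq X\times Y$ between sets let $\rho(a)\subseteq Y$ and $\rho^{-1}(b)\subseteq X$ be its fibers. If $\rho$ is split, then it has the following property, familiar from the theory of binary relations \cite{Schein}:
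\begin{equation}\label{eq:Z}
  \begin{gathered}
  \text{for every $(a,b)\in\rho$ there are $a'\in\rho^{-1}(b)$ and $b'\in\rho(a)$}\\
  \text{such that }\rho^{-1}(b')\times\rho(a')\subseteq\rho.
  \end{gathered}
\end{equation}
Indeed, if $\rho\circ\sigma\circ\rho=\rho$, one chooses $(b',a')\in\sigma$ with $(a,b'),(a',b)\in\rho$.

\begin{lemma}\label{lem:model}
Assume that all relations of $\cA$ are split and that $\cA$ is not Mal'tsev. Then there are a set $M$, a collection of subsets of the powers $M^n$, called \emph{definable}, and an equivalence relation $\equiv$ on each $M^n$ with the following properties.
\begin{itemize}[noitemsep]
\item[\bf M1] A subset of $M^n$ is definable if it is cut out by finitely many conditions, each saying that some tuple formed from the coordinates and from fixed elements of $M$ lies in a definable set.
\item[\bf M2] Every definable relation $\rho\subseteq M^k\times M^l$ satisfies \eqref{eq:Z}.
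\item[\bf M3] Some definable relation in $M\times M$ is not difunctional.
\item[\bf M4] Each $M^n$ consists of finitely many $\equiv$-classes, and these are definable.
\item[\bf M5] If $a\equiv a'$, then $(a_{i_1},\dots,a_{i_k})\equiv(a'_{i_1},\dots,a'_{i_k})$ for all $i_1,\dots,i_k$, and $a_i=a_j$ holds if and only if $a'_i=a'_j$.
\item[\bf M6] If $a\equiv a'$ and $b\in M^k$, then $(a,b)\equiv(a',b')$ for some $b'\in M^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r\subseteq x\times x$ be reflexive and not difunctional. Put
\[
  s=\{(c_1,c_2,c_3,c_4)\in x^4\mid(c_1,c_2),(c_3,c_2),(c_3,c_4)\in r\}.
\]
Then the condition $(c_1,c_4)\in r$ defines a proper subobject $s'\subsetneq s$. Let $\cC\subseteq\cA^\varnothing$ be the full subcategory consisting of $\varnothing$ and the subobjects of the powers of $x$. It is closed under finite limits and subobjects, and it has countably many isomorphism classes. Call a surjective morphism $y\auf s$ in $\cC$ \emph{minimal} if no proper subobject of $y$ maps onto $s$.

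We choose a sequence of surjective morphisms $\cdots\auf y_2\auf y_1\auf y_0=s$ in $\cC$ such that all $y_i\auf s$ are minimal and
\begin{equation}\label{eq:generic}
  \text{for every $q\auf y_i$ in $\cC$ there is $j\ge i$ such that $y_j\to y_i$ factors through $q$.}
\end{equation}
For each $i$ there are countably many $q\auf y_i$ up to isomorphism, so the requirements can be met one after the other in a diagonal enumeration. Suppose that $y_j$ has been constructed and that it is the turn of $q\auf y_i$, where $i\le j$. Let $y_{j+1}$ be minimal among the subobjects of $q\times_{y_i}y_j$ which map onto $s$. Its image in $y_j$ maps onto $s$, so it is all of $y_j$, as required.

For $z$ in $\cC$ put $F(z)=\varinjlim\Hom(y_i,z)$. The functor $F$ preserves finite limits. It also preserves surjectivity: given $z'\auf z$ and $y_i\to z$, apply \eqref{eq:generic} to $z'\times_zy_i\auf y_i$. Therefore $F$ preserves images and products of relations. Let $M=F(x)$, and call a set definable if it has the form
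\[
  \{a\in M^n\mid(d,a)\in F(u)\}\qquad\text{with }u\subseteq x^{m+n},\ d\in M^m.
\]
Then {\bf M1} holds because $F$ preserves finite limits.

For {\bf M2}, let $\rho$ be defined by $u\subseteq x^m\times x^k\times x^l$ and $d\in M^m$. Let $\tilde u$ be the relation between $x^m\times x^k$ and $x^m\times x^l$ which consists of the pairs $((e,a),(e,b))$ with $(e,a,b)\in u$. It is split, hence so is $F(\tilde u)$. Now apply \eqref{eq:Z} to $F(\tilde u)$ and the pair $((d,a),(d,b))$. The two elements it provides have first component $d$, and this gives \eqref{eq:Z} for $\rho$.

Let $c\in F(s)\subseteq M^4$ be the class of $\id_s$. No $y_i\auf s$ factors through $s'$, so $c\notin F(s')$. Thus $F(r)$ is not difunctional, which is {\bf M3}.

Let $a\in M^n$ be represented by $y_i\to x^n$, and let $\tp(a)$ be the image of $y_i$ in $s\times x^n$. This does not depend on $i$, and it is the smallest subobject $t$ with $(c,a)\in F(t)$. Define $a\equiv a'$ to mean $\tp(a)=\tp(a')$. There are finitely many classes since $\sO(s\times x^n)$ is finite. The morphism $\tp(a)\auf s$ is minimal, since the preimage in $y_i$ of a subobject mapping onto $s$ maps onto $s$ as well. If $(c,a')\in F(\tp(a))$, then $\tp(a')$ is contained in $\tp(a)$ and maps onto $s$, so the two are equal. Hence
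\begin{equation}\label{eq:class}
  a'\equiv a\iff(c,a')\in F(\tp(a)).
\end{equation}
This proves {\bf M4}. The object $\tp(a_{i_1},\dots,a_{i_k})$ is the image of $\tp(a)$ under the corresponding morphism $s\times x^n\to s\times x^k$, and $a_i=a_j$ means that $\tp(a)$ lies in the corresponding diagonal. This gives {\bf M5}. Finally $\tp(a,b)\to\tp(a)$ is surjective, and it stays so after applying $F$. Together with \eqref{eq:class} this gives {\bf M6}.
\end{proof}

\begin{remark}
The sequence $(y_i)$ is a variant of the Fra\"iss\'e limit used in \cite[\S\S3--4]{Snowden}. The difference is that we only admit minimal covers of $s$, which is what makes the $\equiv$-classes definable. This is modeled on the cores of countably categorical structures \cite{Bodirsky}.
\end{remark}

\begin{lemma}\label{lem:finite}
If {\bf M2} and {\bf M4}--{\bf M6} hold, then $M$ is finite.
\end{lemma}

\begin{proof}
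Suppose that $M$ is infinite. Call $a\in M$ \emph{free} over $d\in M^n$ if there are infinitely many $a'$ with $(a',d)\equiv(a,d)$. By {\bf M4}, every infinite subset of $M$ contains an element which is free over a given $d$. Let $E(a,d)$ be the set of $\equiv$-classes of the pairs $(a,d_1),\dots,(a,d_n)$. This is a subset of the finite set $M^2/{\equiv}$. So we can choose $n$, $d$ and $a$ such that $a$ is free over $d$ and $E(a,d)$ is maximal subject to this condition. Freeness and {\bf M5} imply
\begin{equation}\label{eq:ne}
  a\ne d_i\quad\text{for all }i.
\end{equation}
Let $X\subseteq M$ be the class of $a$, and let $\rho\subseteq X\times M^n$ be the class of $(a,d)$. By {\bf M6}, $\rho(b)$ is non-empty for all $b\in X$. Define a preorder on $X$ by
\[
  b\preceq b'\iff\rho(b)\subseteq\rho(b').
\]
Whether $b\preceq b'$ depends only on the class of $(b,b')$. Indeed, if $b\not\preceq b'$, then {\bf M6} and {\bf M5} carry an element of $\rho(b)\setminus\rho(b')$ over to any equivalent pair.

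We claim that every interval $J(b',b'')=\{b\in X\mid b'\preceq b\preceq b''\}$ is finite. Suppose not, and pick $d'\in\rho(b')$. Then some $b\in J(b',b'')$ is free over $(d',b'')$. From $b'\preceq b$ we get $(b,d')\equiv(a,d)$. Hence $E(b,(d',b''))\supseteq E(a,d)$, and maximality forces $(b,b'')\equiv(a,d_i)$ for some $i$. By {\bf M6} there is $d''$ with $(b,b'',d'')\equiv(a,d_i,d)$. Then $d''\in\rho(b)$ and $d''_i=b''$. Now $b\preceq b''$ yields $(b'',d'')\equiv(a,d)$, whence $a=d_i$. This contradicts \eqref{eq:ne} and proves the claim.

By {\bf M5} and {\bf M6}, the cardinality of $J(b',b'')$ depends only on the class of $(b',b'')$. So it is bounded by some number $N$. Thus strictly increasing chains in $X$ have at most $N$ members, and $X$ has a maximal element. Since $X$ is a single class, {\bf M6} shows that all of its elements are maximal. Consequently, for every $b'\in X$,
\begin{equation}\label{eq:upset}
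  \{b\in X\mid b'\preceq b\}=J(b',b')\quad\text{is finite.}
\end{equation}

Now we apply \eqref{eq:Z} to $(a,d)\in\rho$. It gives $a'\in X$ and $d'\in\rho(a)$ such that $a'\preceq b$ for all $b\in\rho^{-1}(d')$. So $\rho^{-1}(d')$ is finite by \eqref{eq:upset}. On the other hand $d'\equiv d$, and $\rho^{-1}(d)$ is infinite. By {\bf M6} and {\bf M5}, the set $\rho^{-1}(d')$ then contains arbitrarily many distinct elements, a contradiction.
\end{proof}

The next proof first produces a relation of the form $(C\times Y)\cup(X\times D)$. Such ``crosses'' are the known obstruction to a Mal'tsev term in idempotent varieties; see \cite[Lemma~2.8]{KT} and \cite{KS}.

\begin{lemma}\label{lem:infinite}
If {\bf M1}--{\bf M3} hold, then $M$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $M$ is finite. Choose definable sets $X,Y\subseteq M$ and a definable relation $\rho\subseteq X\times Y$ which is not difunctional, with $|X|+|Y|$ minimal. There are $a_0,a_1\in X$ and $b_0,b_1\in Y$ with
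\[
  (a_0,b_0),\ (a_0,b_1),\ (a_1,b_0)\in\rho,\qquad(a_1,b_1)\notin\rho.
\]
The sets $\rho^{-1}(b_0)$ and $\rho(a_0)$ are definable and contain $a_0,a_1$ and $b_0,b_1$, respectively. By minimality they are equal to $X$ and $Y$. Call $a\in X$ \emph{marked} if $\rho(a)\ne Y$, and call $b\in Y$ \emph{marked} if $\rho^{-1}(b)\ne X$. So $a_1,b_1$ are marked and $a_0,b_0$ are not. We claim that
\begin{equation}\label{eq:cross}
  (a,b)\in\rho\iff a\text{ and }b\text{ are not both marked.}
\end{equation}
The implication from right to left is clear. Suppose that $(a,b)\in\rho$ and that both are marked. Pick $b'\in Y\setminus\rho(a)$. Then $(a_0,b),(a_0,b'),(a,b)\in\rho$ and $(a,b')\notin\rho$. So the restriction of $\rho$ to $\rho^{-1}(b)\times Y$ is not difunctional. Since $\rho^{-1}(b)\ne X$, this contradicts minimality.

Consider sequences $z=(z_1,\dots,z_6)\in X\times Y\times X\times Y\times X\times Y$. Call $z$ \emph{admissible} if no two consecutive entries are marked. By \eqref{eq:cross} the admissible sequences form a definable set. We regard it as a relation $\tau$ between the triples
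\[
  z_L=(z_2,z_3,z_6)\qquad\text{and}\qquad z_R=(z_1,z_4,z_5).
\]
Every position has exactly one neighbor on the other side, the pairs being $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$.

Let $z$ be a sequence in which exactly $z_2$ and $z_5$ are marked. It is admissible, so \eqref{eq:Z} provides a sequence $z'$ with
\[
  (z_L,z'_R)\in\tau,\qquad(z'_L,z_R)\in\tau,\qquad\tau^{-1}(z'_R)\times\tau(z'_L)\subseteq\tau.
\]
By the first condition, $z'_1$ is unmarked and $z'_4,z'_5$ are not both marked. By the second, $z'_6$ is unmarked and $z'_2,z'_3$ are not both marked.

The third condition implies that $z'$ has a marked entry in each of the three pairs. Otherwise let $w$ be a sequence which is marked exactly at the two positions of the offending pair. Then $(w_L,z'_R)$ and $(z'_L,w_R)$ lie in $\tau$, but $(w_L,w_R)$ does not.

The pairs $\{1,2\}$ and $\{5,6\}$ now show that $z'_2$ and $z'_5$ are marked. Hence $z'_3$ and $z'_4$ are both unmarked, which is impossible.
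\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Maltsev}]
Difunctional relations are split. Conversely, if all relations are split and $\cA$ is not Mal'tsev, then the set $M$ of Lemma~\ref{lem:model} is finite by Lemma~\ref{lem:finite} and infinite by Lemma~\ref{lem:infinite}.
\end{proof}

\begin{corollary}\label{cor:S1}
If all morphisms $\rel r$ are split in $\cT$, then {\bf S1} holds.
\end{corollary}

\begin{proof}
Let $\rel rg\rel r=\rel r$ and expand $g$ in the basis $\rel s$. By \eqref{eq:prod}, some $s$ satisfies $r\circ s\circ r=r$.
\end{proof}

\section{Kernels in $\cT(\cA,\delta)$}

In this section $\cA$ and $\delta$ are arbitrary. Fix an object $x$ and put $X=[x]^*$, $\varepsilon=\varepsilon_x$. We consider the complex
\[
  X^{\otimes3}\overset{d_2}\longrightarrow X^{\otimes2}\overset{d_1}\longrightarrow X\overset{\varepsilon}\longrightarrow\unit
\]
with $d_1=\varepsilon\otimes1-1\otimes\varepsilon$ and $d_2=\varepsilon\otimes1\otimes1-1\otimes\varepsilon\otimes1+1\otimes1\otimes\varepsilon$. A statement like the first half of the next lemma is proved in \cite[Prop.~3.10]{FLP}. We also need the second half.

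\begin{lemma}\label{lem:Cech}
Let $Z$ be an object of $\cT$. Every $f:X\to Z$ with $fd_1=0$ factors through $\varepsilon$, and every $f:X^{\otimes2}\to Z$ with $fd_2=0$ factors through $d_1$.
\end{lemma}

\begin{proof}
We may assume $Z=[z]$. Identify $f=\sum c_r\rel r\in\Hom([y],[z])$ with the function $f(w)=\sum_{r\supseteq w}c_r$ on $\sO(y\times z)$. Every function arises from exactly one $f$. For $h:y'\to y$ we have $\rel r[h]=\rel{(h\times\id)^{-1}(r)}$, so $f[h]$ is the function $w\mapsto f((h\times\id)(w))$. Likewise $\rel rp_v=\rel{r\cap(v\times z)}$. So $fp_v$ is obtained from $f$ by keeping the values at those $w$ whose image in $y$ lies in $v$ and replacing all others by $0$. By M\"obius inversion, $fp_v^*$ keeps the values at those $w$ whose image equals $v$.

It follows that $\Hom(X^{\otimes n},[z])$ is the space of functions on
\[
  S_n=\{w\in\sO(x^n\times z)\mid w\text{ maps onto each of the $n$ factors }x\}.
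\]
Composing with $\varepsilon$ in the $i$-th place corresponds to pulling back functions along the map $S_n\to S_{n-1}$ which forgets the $i$-th factor. We write $w_i$ or $w_{ij}$ for the image of $w$ which retains $z$ and the indicated factors, and $w_0$ for its image in $z$. For $w\in S_n$ with $n\ge1$ we have $\supp w=\supp x$. Hence $x\times w$ maps onto both $x$ and $w$, and it belongs to $S_{n+1}$.

The equation $fd_1=0$ says that $f(w_2)=f(w_1)$ for all $w\in S_2$. Applied to $x\times v$ with $v\in S_1$ it gives $f(v)=f(x\times v_0)$. So $f(v)$ depends only on $v_0$, i.e., $f$ factors through $\varepsilon$.

The equation $fd_2=0$ says that $f(w_{23})-f(w_{13})+f(w_{12})=0$ for all $w\in S_3$. Applied to $x\times v$ with $v\in S_2$ it gives $f(v)=f(x\times v_2)-f(x\times v_1)$. So $f=gd_1$, where $g(u)=f(x\times u)$ for $u\in S_1$.
\end{proof}

\begin{proposition}\label{prop:kernels}
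If every morphism of $\cT$ has a kernel, then {\bf S2} holds and $\cT$ is semisimple.
\end{proposition}

\begin{proof}
Let $k:A\to X$ be the kernel of $\varepsilon$. Then $d_1=k\gamma$ for some $\gamma$, and $\gamma d_2=0$ because $k$ is a monomorphism. By Lemma~\ref{lem:Cech}, $\gamma=\beta d_1$ with $\beta:X\to A$. Thus $(\id_X-k\beta)d_1=0$, and the lemma gives $\sigma:\unit\to X$ with $\id_X-k\beta=\sigma\varepsilon$. Hence $\varepsilon\sigma\varepsilon=\varepsilon\ne0$. Since $\sigma$ is a multiple of $\eta_x$, formula \eqref{eq:epseta} shows that $\omega_x\ne0$. As $x$ was arbitrary, {\bf S2} holds.

Now let $m:A\to B$ be any monomorphism. The map $\End(A)\to\Hom(A,B)$, $f\mapsto mf$, is injective. Its transpose with respect to the pairing of Lemma~\ref{lem:trace} is $\Hom(B,A)\to\End(A)$, $g\mapsto gm$, which is therefore surjective. So every monomorphism has a left inverse. In particular, the kernel of an arbitrary morphism $f$ has a complement. The restriction of $f$ to this complement is a monomorphism and has a left inverse as well. Therefore $f$ is split.
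\end{proof}

\section{The exact completion}

First we show that {\bf S3} is necessary.

\begin{lemma}\label{lem:S3}
Let $\theta$ be a tight equivalence relation on $x$. If $\rel\theta$ is split in $\cT$, then $\delta(\theta)\ne0$.
\end{lemma}

\begin{proof}
There is a relation $\sigma$ such that $\rel\theta\rel\sigma\rel\theta$ is a non-zero multiple of $\rel\theta$. Then $\theta\circ\sigma\circ\theta=\theta$, and in particular $\sigma\subseteq\theta$. The image of the first projection $\sigma\to x$ has saturation $x$, so this projection is surjective by tightness. By \eqref{eq:prod} the non-zero factor is the degree of the composite
\[
  \{(a,b,c,d)\mid a\,\theta\,b,\ (b,c)\in\sigma,\ c\,\theta\,d\}\longrightarrow
  \{(a,b,d)\mid a\,\theta\,b,\ b\,\theta\,d\}\longrightarrow\{(a,d)\mid a\,\theta\,d\}.
\]
The first arrow is a pull-back of $\sigma\auf x$, because $c\,\theta\,d$ follows from the other conditions. The second is a pull-back of $\theta\auf x$. So the factor is $\delta(\sigma\auf x)\,\delta(\theta)$.
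\end{proof}

If $\theta$ is tight and is the kernel pair of $e:x\auf y$, then the sum \eqref{eq:omega} has only one term, and $\omega_e=\delta(e)=\delta(\theta)$. This is why {\bf S2} implies {\bf S3} for exact categories.

We use the following facts about the exact completion; see \cite{Lack} and \cite[\S\S2.3--2.4]{Snowden}, applied to $\cA^\varnothing$. The category $\hA$ is exact and subobject finite. It contains $\cA$ as a full subcategory which is closed under finite limits and subobjects, and the inclusion preserves surjectivity. Every object $z$ of $\hA$ has a \emph{cover}, by which we mean a morphism $\pi:x\auf z$ with $x$ in $\cA$. In particular, the quotient objects in $\hA$ of an object $x$ of $\cA$ are the $x/\theta$, where $\theta$ runs through the equivalence relations on $x$. Moreover, $x\times_zx'$ lies in $\cA$ whenever $x$ and $x'$ do.

\begin{proposition}\label{prop:completion}
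Assume {\bf S3}. Then $\delta$ has a unique extension to a degree function $\hdelta$ on $\hA$, and $\cT(\cA,\delta)\to\cT(\hA,\hdelta)$ is an equivalence of tensor categories. Each of {\bf S1} and {\bf S2} passes from $(\cA,\delta)$ to $(\hA,\hdelta)$.
\end{proposition}

\begin{proof}
For a cover $\pi:x\auf z$ put $d(\pi)=\delta(x\times_zx\auf x)$. For every morphism $x'\to z$ with $x'$ in $\cA$ we have
\begin{equation}\label{eq:d1}
  \delta(x\times_zx'\auf x')=d(\pi),
\end{equation}
since $x\times_zx\times_zx'\auf x\times_zx'$ is a pull-back of both $x\times_zx'\auf x'$ and $x\times_zx\auf x$. If $e:x'\auf x$ is in $\cA$, then the factorization $x'\times_zx\auf x\times_zx\auf x$ and \eqref{eq:d1} give
\begin{equation}\label{eq:d2}
  d(\pi e)=d(\pi)\,\delta(e).
\end{equation}
Every $z$ has a cover with $d(\pi)\ne0$. Indeed, restrict any cover to a minimal subobject which maps onto $z$. Its kernel pair is tight, so {\bf S3} applies.

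Let $f:y\auf z$ be in $\hA$, and let $\pi:x\auf y$ and $\pi':x'\auf y$ be covers. We evaluate $d$ on the cover $x\times_yx'\auf z$ in two ways, using \eqref{eq:d2} and \eqref{eq:d1}. The result is $d(f\pi)d(\pi')=d(f\pi')d(\pi)$. So there is a unique scalar $\hdelta(f)$ with
\begin{equation}\label{eq:hdelta}
  d(f\pi)=\hdelta(f)\,d(\pi)\quad\text{for all covers $\pi$ of $y$.}
\end{equation}
Clearly $\hdelta$ extends $\delta$ and satisfies {\bf D1} and {\bf D3}. Any extension of $\delta$ to a degree function agrees with $d$ on covers by {\bf D2}, and hence satisfies \eqref{eq:hdelta} by {\bf D3}. This proves uniqueness.

To check {\bf D2}, let $f':y'=y\times_zz'\auf z'$ be a pull-back of $f$. Choose covers $\pi:x\auf y$ and $\pi':x'\auf z'$ with $d(\pi)d(\pi')\ne0$. Then $w=x\times_zx'$ gives a cover $\kappa:w\auf y'$. Its kernel pair is $x\times_yw\times_{z'}x'$, so two applications of \eqref{eq:d1} yield $d(\kappa)=d(\pi)d(\pi')$. On the other hand, $f'\kappa$ is the composite $w\auf x'\auf z'$. Hence $d(f'\kappa)=d(f\pi)d(\pi')$ by \eqref{eq:d2} and \eqref{eq:d1}. Comparing with \eqref{eq:hdelta} we get $\hdelta(f')=\hdelta(f)$.

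The functor $\cT(\cA,\delta)\to\cT(\hA,\hdelta)$ is fully faithful because $\cA$ is closed under products and subobjects. For a cover $\pi:x\auf z$ we have $[\pi][\pi]^\vee=d(\pi)\id$. So $[z]$ is a direct summand of $[x]$ if $d(\pi)\ne0$, and the functor is an equivalence. By Lemma~\ref{lem:trace}, {\bf S2} carries over.

Finally, assume {\bf S1} and let $r$ be a reflexive relation on an object $z$ of $\hA$. Its preimage under a cover of $z$ is a reflexive relation in $\cA$, hence an equivalence relation. Since the cover is surjective, $r$ is an equivalence relation too.
\end{proof}

\section{The decomposition of $[x]^*$}\label{sec:dec}

In this section $\cA$ is exact and Mal'tsev and $\delta$ satisfies {\bf S2}. The field $\KK$ is arbitrary, so $\cT$ need not be semisimple.

A \emph{subquotient object} $\sigma$ of $x$ is a subobject $i:u\to x$ together with a quotient object $e:u\auf z_\sigma$. It is \emph{proper} unless both $i$ and $e$ are isomorphisms. We put $\iota_\sigma=[i][e]^\vee:[z_\sigma]\to[x]$. By Goursat's lemma (\cite[Thm.~5.5]{CKP}, \cite[(5.1)]{TERC}), every relation $r\subseteq x\times y$ has the form $u\times_cv$, where $u\subseteq x$ and $v\subseteq y$ are subobjects with a common quotient $c$. The morphism $\rel r$ then factors through $[c]$.

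We measure the size of $x$ by $\ell(x)=|\sO(x\times x)|$. If $\sigma$ is proper, then $\ell(z_\sigma)<\ell(x)$. Indeed, the maps $\sO(z_\sigma\times z_\sigma)\to\sO(u\times u)\to\sO(x\times x)$ are injective, and they miss the diagonal unless $e$, respectively $i$, is an isomorphism.

Call $r\subseteq z\times x$ \emph{special} if $r\to z$ is surjective and $r\to x$ is injective. Thus the $\rel r$ with $r$ special are the morphisms $[i][e]^\vee$ with $i:u\to x$ a subobject and $e:u\auf z$.

\begin{lemma}\label{lem:ideal}
Let $I(z,x)\subseteq\Hom([z],[x])$ be spanned by the morphisms which factor through some $[y]$ with $\ell(y)<\ell(z)$. Then the $\rel r$ with $r$ not special form a basis of $I(z,x)$.
\end{lemma}

\begin{proof}
Write $r=u\times_cv$. If $r$ is not special, then $c$ is a proper subquotient of $z$, so $\rel r\in I(z,x)$. Conversely, by \eqref{eq:prod} it suffices to show that a special $r$ is not a product $t\circ s$ through an object $y$ with $\ell(y)<\ell(z)$. Since $r^\vee\circ r$ is the diagonal of $z$, the relation $t'=r^\vee\circ t$ would be left inverse to $s$. Then $\rho\mapsto s\circ\rho\circ t'$ would embed the relations on $z$ into those on $y$, giving $\ell(z)\le\ell(y)$.
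\end{proof}

\begin{proposition}\label{prop:dec}
Every $[x]$ has a canonical direct summand $[x]^0$ with the following properties.
\begin{enumerate}
\item\label{it:d1} $\Hom([y],[x]^0)=0$ and $\Hom([x]^0,[y])=0$ whenever $\ell(y)<\ell(x)$.
\item\label{it:d2} The $\iota_\sigma$ induce an isomorphism $\bigoplus_\sigma[z_\sigma]^0\to[x]$, where $\sigma$ runs through all subquotient objects of $x$.
\item\label{it:d3} The formulas \eqref{eq:Hom0} hold.
\item\label{it:d4} The $p_x^*[e]^\vee$ induce an isomorphism $\bigoplus_{e:x\auf z}[z]^0\to[x]^*$, where the sum is over all quotient objects of $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first draw some conclusions from \ref{it:d1} and \ref{it:d2}. Assume that they hold for $z$ and its subquotients. Then $[z]=[z]^0\oplus L_z$, where $L_z$ is a sum of direct summands of objects $[y]$ with $\ell(y)<\ell(z)$. So $[z]^0$ is the joint kernel of all morphisms from $[z]$ to such $[y]$, and in particular it is canonical.

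For any $x$, the restriction map $\Hom([z],[x])\to\Hom([z]^0,[x])$ is surjective with kernel $I(z,x)$. By Lemma~\ref{lem:ideal}, the special relations therefore give a basis of $\Hom([z]^0,[x])$. For $x=z$ they are the graphs of the automorphisms of $z$. Since $\Hom([z]^0,L_z)=0$, we obtain $\End([z]^0)=\KK[\Aut z]$. For general $x$, the group $\Aut z$ permutes the special relations freely, and its orbits are the subquotient objects isomorphic to $z$. Hence
\begin{equation}\label{eq:free}
  \Hom([z]^0,[x])\text{ is a free $\End([z]^0)$-module on the $\iota_\sigma$ with $z_\sigma\cong z$.}
\end{equation}
Let $z'\not\cong z$ satisfy the same assumption, say with $\ell(z')\le\ell(z)$. Then $z$ is not a subquotient of $z'$, so $\Hom([z]^0,[z']^0)=0$ by \eqref{eq:free}. By Lemma~\ref{lem:trace} also $\Hom([z']^0,[z]^0)=0$. Thus \ref{it:d3} holds for all objects for which \ref{it:d1} and \ref{it:d2} have been established.

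Now we prove \ref{it:d1} and \ref{it:d2} by induction on $\ell(x)$. Let $L$ be the direct sum of the $[z_\sigma]^0$ with $\sigma$ a proper subquotient object of $x$, and let $\Phi:L\to[x]$ be given by the $\iota_\sigma$. By \eqref{eq:free} and \ref{it:d3}, the map
\begin{equation}\label{eq:bij}
  \Hom(Y,L)\to\Hom(Y,[x]),\quad f\mapsto\Phi f,
\end{equation}
is bijective for $Y=[z]^0$ with $\ell(z)<\ell(x)$. Hence it is bijective for $Y=L$, and for $Y=[y]$ with $\ell(y)<\ell(x)$. Take $Y=L$ and transpose by means of Lemma~\ref{lem:trace}. We find $\Psi:[x]\to L$ with $\Psi\Phi=\id_L$. Then $[x]^0=(\id-\Phi\Psi)[x]$ satisfies \ref{it:d2}. Taking $Y=[y]$ in \eqref{eq:bij} gives $\Hom([y],[x]^0)=0$, and Lemma~\ref{lem:trace} gives the other half of \ref{it:d1}.

For \ref{it:d4}, let $B\subseteq[x]$ be the sum of those terms of \ref{it:d2} whose subobject $u$ is different from $x$. Then $p_x^*$ vanishes on $B$. For $u\ne x$, part \ref{it:d2} applied to $u$ shows that $p_u$ factors through $B$. Hence so does $\id-p_x^*$, which is a linear combination of these $p_u$. Thus $B$ is the kernel of $p_x^*$, and $p_x^*$ maps the sum of the remaining terms isomorphically onto $[x]^*$.
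\end{proof}

\section{The semisimplicity criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the last assertion. Under {\bf S1}--{\bf S3}, Proposition~\ref{prop:completion} identifies $\cT$ with $\cT(\hA,\hdelta)$, and Proposition~\ref{prop:dec} applies to the latter. An object $x$ of $\cA$ has the same subobjects in $\cA$ and in $\hA$, so $[x]^*$ is unchanged. Its quotient objects in $\hA$ are the $x/\theta$. This proves \eqref{eq:refined} and \eqref{eq:Hom0}. Every object of $\cT$ is then a direct summand of a sum of objects $[z]^0$. So, given {\bf S1}--{\bf S3},
\begin{equation}\label{eq:Maschke}
  \cT\text{ is semisimple}\iff\KK[\Aut z]\text{ is semisimple for all $z$ in $\hA$.}
\end{equation}

The implications \ref{it:ss}$\Rightarrow$\ref{it:ab}$\Rightarrow$\ref{it:ker} are trivial. By Proposition~\ref{prop:kernels}, \ref{it:ker} implies \ref{it:ss} and {\bf S2}.

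\ref{it:ss}$\Rightarrow$\ref{it:nil}: We have just seen that {\bf S2} holds. A nilpotent element of a semisimple algebra is a sum of commutators, so its trace is zero.

\ref{it:nil}$\Rightarrow$\ref{it:ss}: If $f$ lies in the radical of $\End(X)$, then $gf$ is nilpotent for all $g\in\End(X)$. Hence $\Tr(gf)=0$, and $f=0$ by Lemma~\ref{lem:trace}.

\ref{it:ss}$\Rightarrow$\ref{it:S}: Again {\bf S2} holds. All morphisms of $\cT$ are split, so Corollary~\ref{cor:S1} gives {\bf S1} and Lemma~\ref{lem:S3} gives {\bf S3}. Let $x$ be an object such that $x\to\term$ is not injective. Then the two projections $x^2\to x$ differ. So for every prime $p$ the cyclic shift of $x^p$ is an automorphism of order $p$. By \eqref{eq:Maschke} and Maschke's theorem, $\operatorname{char}\KK\ne p$.

\ref{it:S}$\Rightarrow$\ref{it:ss}: This follows from \eqref{eq:Maschke} and Maschke's theorem.
\end{proof}

In the case excluded from the theorem, {\bf S1}--{\bf S3} hold and all automorphism groups are trivial. So $\cT$ is then semisimple over every field.

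Nilpotent endomorphisms in a rigid abelian tensor category have trace zero \cite[\S3]{Deligne}. The equivalence of \ref{it:nil} and \ref{it:S} therefore has the following consequence, which extends Snowden's examples to all non-Mal'tsev categories.

\begin{corollary}\label{cor:nofunctor}
Assume that $\term$ has no proper subobjects and that $\delta$ is non-singular. If {\bf S1} or {\bf S3} fails, then $\cT$ contains a nilpotent endomorphism with non-zero trace. Hence there is no $\KK$-linear symmetric tensor functor from $\cT$ to a non-zero rigid abelian tensor category. In particular, $\cT$ has no abelian envelope.
\end{corollary}

\begin{examples}\label{ex}
\emph{(1)} Let $\cA$ be the category of finite semigroups, monoids, semilattices, lattices, or distributive lattices. The order of the two-element chain is a reflexive relation in $\cA$ which is not symmetric. So $\cT(\cA,\delta)$ is not abelian, whatever $\KK$ and $\delta$ may be.

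\emph{(2)} Condition {\bf S3} does not follow from {\bf S1} and {\bf S2}. Let $\operatorname{char}\KK=0$, and let $\cA$ be the category of pairs $V_1\subseteq V_2$ of finite dimensional $\FF_q$-vector spaces. It is closed under products and subobjects in the abelian category of all linear maps $V_1\to V_2$, so it is regular and Mal'tsev. For a surjective morphism $e$ with kernel $W_1\subseteq W_2$ put $\delta(e)=1$ if $W_1=W_2$, and $\delta(e)=0$ otherwise. This is a degree function because $\dim W_2/W_1$ is non-negative and additive in exact sequences.

Let $x=(V_1\subseteq V_2)$ and $m=\dim V_2/V_1$. Every maximal subobject of $x$ contains $(0\subseteq V_1)$. So $\mu(u,x)=0$ unless $u$ contains $(0\subseteq V_1)$. The only such $u$ with $\delta(u\auf0)\ne0$ is $(V_1\subseteq V_1)$, and the interval above it is the lattice of subspaces of $V_2/V_1$. Hence
\[
  \omega_x=(-1)^mq^{m(m-1)/2}\ne0,
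\]
and {\bf S2} holds. Now take $x=(\FF_q\subseteq\FF_q)$, and let $\theta$ be congruence modulo $(0\subseteq\FF_q)$. This relation is tight and $\delta(\theta)=0$. Accordingly $\rel\theta^2=0$, whereas $\tr\rel\theta=\delta(x\auf0)=1$. So the semisimplicity theorem of \cite{TERC} becomes false if exactness is merely omitted.

On the same category, let $\delta(e)=t_1^{\dim W_1}t_2^{\dim W_2}$ with $t_1,t_2$ algebraically independent over $\mathbb Q$. Then $\omega_x$ is a polynomial with leading term $\delta(x\auf0)$. So {\bf S1}--{\bf S3} hold, and $\cT$ is semisimple although $\cA$ is not exact.

\emph{(3)} For singular $\delta$, the quotient $\cT/\cN$ can be semisimple without {\bf S1}. Let $\cA$ be the category of finite pointed sets and $\delta=1$. Then $[x]\mapsto\KK$, $\rel r\mapsto1$ defines a full tensor functor onto the category of finite dimensional vector spaces. Its kernel is the maximal proper tensor ideal $\cN$.
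\end{examples}

\begin{thebibliography}{CKP93}

\bibitem[AK02]{AK} Y.~Andr\'e and B.~Kahn, \emph{Nilpotence, radicaux et structures mono\"idales}, with an appendix by P.~O'Sullivan, Rend. Sem. Mat. Univ. Padova \textbf{108} (2002), 107--291.

\bibitem[Bod07]{Bodirsky} M.~Bodirsky, \emph{Cores of countably categorical structures}, Log. Methods Comput. Sci. \textbf{3} (2007), no.~1.

\bibitem[CKP93]{CKP} A.~Carboni, G.~M.~Kelly and M.~C.~Pedicchio, \emph{Some remarks on Maltsev and Goursat categories}, Appl. Categ. Structures \textbf{1} (1993), 385--421.

\bibitem[Del07]{Deligne} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai (2007), 209--273.

\bibitem[FLP26]{FLP} J.~Flake, R.~Laugwitz and S.~Posur, \emph{Monoidal adjunctions and abelian envelopes}, arXiv:2601.16092.

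\bibitem[FM26]{FM} J.~Flake and P.~Mader, \emph{Abelian envelopes and quantum groups in Knop's interpolation categories}, arXiv:2611.33152.

\bibitem[HS22]{HS} N.~Harman and A.~Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem[KS16]{KS} K.~A.~Kearnes and \'A.~Szendrei, \emph{Cube term blockers without finiteness}, arXiv:1609.02605.

\bibitem[KT07]{KT} K.~A.~Kearnes and S.~T.~Tschantz, \emph{Automorphism groups of squares and of free algebras}, Internat. J. Algebra Comput. \textbf{17} (2007), 461--505.

\bibitem[Kno07]{TERC} F.~Knop, \emph{Tensor envelopes of regular categories}, Adv. Math. \textbf{214} (2007), 571--617.

\bibitem[Kno21]{SOD} F.~Knop, \emph{The subobject decomposition in enveloping tensor categories}, arXiv:2103.08686.

\bibitem[Kno22]{MD} F.~Knop, \emph{Multiplicities and dimensions in enveloping tensor categories}, arXiv:2209.10337.

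\bibitem[Lac99]{Lack} S.~Lack, \emph{A note on the exact completion of a regular category, and its infinitary generalizations}, Theory Appl. Categ. \textbf{5} (1999), 70--80.

\bibitem[Sch76]{Schein} B.~M.~Schein, \emph{Regular elements of the semigroup of all binary relations}, Semigroup Forum \textbf{13} (1976), 95--102.

\bibitem[Sno23]{Cantor} A.~Snowden, \emph{On the representation theory of the symmetry group of the Cantor set}, preprint (2023).

\bibitem[Sno24]{Snowden} A.~Snowden, \emph{Regular categories, oligomorphic monoids, and tensor categories}, arXiv:2403.16267.

\end{thebibliography}

\end{document}
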